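\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\m}{{\mathfrak{m}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\H}{{\mathbb{H}}}
\newcommand{\OZ}{{\widehat{\mathcal{O}}_{Z,z}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\title{Murphy's law for quantization of line bundles on coisotropic subvarieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

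\begin{document}

\maketitle

\begin{abstract}
We prove that quantization of a line bundle on a smooth projective
coisotropic subvariety can encode an arbitrary system of polynomial
equations, already for the Moyal product on a power of an elliptic curve.
In particular characteristic classes, which decide the problem for
Lagrangian subvarieties, do not decide it one dimension higher.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $2n$ with a non-degenerate
Poisson bivector $P$, let $\A$ be a quantization of $\O_X$ over
$\C[[\hbar]]$, and let $L$ be a line bundle on a smooth coisotropic
subvariety $Y \subset X$. We study the question whether $L$ deforms to an
$\A$-module. Modulo $\hbar^2$ the algebra $\A$ is determined by $P$ and a
class $\kappa \in H^1(X, T_X)$, and the question was answered by Baranovsky,
Ginzburg and Pecharich \cite{BGP}: there is a linear equation on $c_1(L)$,
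followed by an obstruction in a quotient of $H^2(Y, \O_Y)$.

For Lagrangian $Y$ the answer is known to all orders. By \cite{BGKP}, see
also \cite{DS}, a quantization exists if and only if
$c_1(L) - \frac12 c_1(K_Y)$ equals a class determined by $\A$ and the higher
periods of $\A$ vanish on $Y$. When $Y$ is projective these are equations in
$H^2(Y, \C)$. The result was extended to vector bundles in \cite{BC}, where
the coisotropic case is listed among the open questions. In that case
necessary conditions on Chern classes were found in \cite{Ba}, while
\cite{Pe} and, for $Y = X$, \cite{BH} develop obstruction theories. In the
$C^\infty$ setting obstructions were studied in \cite{Bo} and \cite{CF}, and
\cite{Wi} gives a local counterexample for a degenerate bivector. For
symplectic $X$ there is no obstruction locally in the analytic topology, and
for projective $X$ one might hope that Hodge theory again reduces the problem
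to characteristic classes.

We show that, on the contrary, the problem obeys Murphy's law in the sense of
Vakil \cite{Va}. Let $Z$ be any affine scheme of finite type over $\Q[t]$ and
$z$ a complex point at which $t = 0$. Let $X$ be a power of an elliptic curve
with the Moyal product, so that $\kappa = 0$, and let $4 \leq c < n$. In
Theorem \ref{main} of Section 4.4 we construct $(Y, L)$ with $Y$ of
codimension $c$, such that $L$ deforms over an Artin $\C[[\hbar]]$-algebra
$R$ if and only if $Z$ has an $R$-point centered at $z$ with $t = \hbar u$,
for a unit $u$ with residue 1. The value $c = n-1$ gives $\dim Y = n+1$. It
follows that the first unavoidable obstruction can occur in any order, and
that quantizability is not constant in smooth families of pairs $(Y, L)$,
cf. Corollary \ref{family}. Thus no criterion in terms of topological
invariants of $(X, Y, L)$ is possible.

If $\kappa \neq 0$ is allowed we can prescribe the whole deformation space.
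For one fixed quantization of the same $X$, with $n \geq 4$, and for every
$2 \leq c < n$, the space of deformations of $\O_Y$ can be any germ $(Z, z)$
as above, up to smooth parameters and with $t = \hbar$, cf. Theorem
\ref{exact} of Section 5. For hypersurfaces we obtain only a weaker
statement, Proposition \ref{hyper}.

The commutative part of the argument, in Section 3, adapts known techniques:
incidence schemes \cite{Mn}, \cite{Va}, blow-ups \cite{Ho} and hypersurface
sections \cite{FP}. It produces a curve $M$ in an abelian variety whose
Hilbert scheme looks like $Z$. The main point, in Section 4, is to tie $t$ to
$\hbar$. We construct a family of sheaves on an abelian surface,
parameterized by $M$, which can be quantized only if $M$ is moved at the same
time, by an amount $t$ proportional to $\hbar$.

\section{Generalities}

\subsection{Deformation problems.}

Put $\Lambda = \C[[\hbar]]$. By $R$ we denote a local Artin $\Lambda$-algebra
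with maximal ideal $\m$ and residue field $\C$, and by $R' \to R$ a small
extension with kernel $J$. A \textit{deformation} of a coherent sheaf $F$
over $R$ is an $R$-flat module $F_R$ over $\A \otimes_\Lambda R$ with an
isomorphism $F_R/\m F_R \simeq F$. A \textit{quantization} is a compatible
system of deformations over all $\Lambda/\hbar^j$. The obstruction to lifting
$F_R$ to $R'$ lies in $\Ext^2(F,F) \otimes J$, and the lifts are permuted
transitively by $\Ext^1(F,F) \otimes J$, see \cite{Lo}. Given lifts of $F_R$
and $G_R$, the obstruction to lifting a morphism $\varphi: F_R \to G_R$ lies
in $\Ext^1(F,G) \otimes J$. Changing one of the two lifts by a class $\xi$
changes this obstruction by the composition of $\xi$ with $\varphi$, up to
sign.

We write $\Def(F)$ for this deformation problem, $\Def(V)$ for deformations
of a manifold, and $\Hilb(M)$ for embedded deformations of a subvariety. If
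$A$ is smooth over $\Lambda$ with special fiber $A_0$ and $f: V \to A_0$ is a
morphism, then $\Def(V/A)$ stands for deformations of the pair $(V, f)$. Its
tangent and obstruction spaces are $\H^1$ and $\H^2$ of the complex
$[T_V \to f^* T_{A_0}]$ placed in degrees $0, 1$.

A morphism of deformation problems is \textit{smooth} if, for every object
of the source over $R$, every lift of its image to $R'$ comes from a lift of
the object. A smooth morphism is surjective over each $R$. Two problems are
\textit{smoothly equivalent}, written $\sim$, if they are connected by a
chain of smooth morphisms. All our problems have hulls, and $\sim$ means that
the hulls become isomorphic over $\Lambda$ after adjoining power series
variables. We use the standard criterion, cf. \cite{FM}.

\begin{lemma}
\label{crit}
A morphism which is compatible with obstructions, surjective on tangent
spaces and injective on obstruction spaces, is smooth.
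\end{lemma}
\textit{Proof.} By injectivity the object has some lift. By surjectivity
this lift can be adjusted so that it has the required image. $\square$

\bigskip
\noindent
By GAGA and this lemma it makes no difference whether modules are taken in
the Zariski or in the analytic topology. We use the latter.

\subsection{Three constructions.}

By a \textit{local system} on $V$ we mean a local system of free $R$-modules
of rank one, trivial modulo $\m$. These are classified by
$H^1(V, 1 + \m) \simeq H^1(V, \C) \otimes \m$, so they always lift to $R'$.
They act on deformations of any sheaf by tensor product over $R$.

\begin{lemma}
\label{twist}
Let $V$ be a projective manifold with a deformation of $\O_V$ over $R'$, not
necessarily commutative. Any two deformations of a line bundle on $V$ differ
by a local system. Let $K = \bigoplus K_i$ be a sum of line bundles, each of
which deforms over $R'$, with $\Ext^1(K_i, K_j) = 0$ for $i \neq j$. Then
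every deformation of $K$ over $R$ lifts to $R'$.
\end{lemma}
\textit{Proof.} The first assertion follows by induction on the length of the
ring, since $H^1(V, \C) \to H^1(V, \O_V)$ is onto. In the same way every
deformation of $K$ is a direct sum of twists of the given deformations of the
$K_i$, and such a sum lifts. $\square$

\begin{lemma}
\label{pull}
Let $q: X = X' \times B \to X'$ be the projection, where $X'$ and $B$ are
connected projective manifolds. Let $\A$, $\A'$ be deformations of $\O_X$,
$\O_{X'}$ over $\Lambda$ such that $q^{-1}\A'$ is a subalgebra of $\A$. If
$F$ is a simple coherent sheaf on $X'$, then $\Def(q^*F) \sim \Def(F)$.
\end{lemma}
\textit{Proof.} The algebra $\A$ is flat over $q^{-1}\A'$, since this holds
modulo $\hbar$. To $F_R$ and a local system on $B$ we assign the twist of
$\A \otimes_{q^{-1}\A'} q^{-1}F_R$ by this local system. As
$\Ext^\bullet(q^*F, q^*F) = \Ext^\bullet(F,F) \otimes H^\bullet(B, \O_B)$
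and $F$ is simple, Lemma \ref{crit} applies. $\square$

\begin{lemma}
\label{blow}
Let $C \subset V$ be projective manifolds.
\begin{enumerate}
\item Blowing up is a smooth morphism from deformations of the pair $(V, C)$
to $\Def(Bl_C V)$.
\item Fix a deformation $V_R$ and finitely many disjoint sections of it.
Strict transform is a smooth morphism from the deformations of $C$ in $V_R$
which contain all the sections centered on $C$, to the embedded deformations
of the strict transform of $C$ in the blow-up of the sections.
\end{enumerate}
\end{lemma}
\textit{Proof.} Let $b$ be the blow-down. In the first case the derived
direct image of the tangent bundle is the sheaf of vector fields tangent to
$C$, cf. \cite{Ho}. In the second case let $\mathcal{N}$ be the normal bundle
of $C$ and $I \subset \O_C$ the ideal of the centers. The normal bundle of
the strict transform is $b^*\mathcal{N}$ twisted by minus the exceptional
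divisor, and its derived direct image is $I \otimes \mathcal{N}$. In both
cases Lemma \ref{crit} applies. $\square$

\subsection{The Moyal product.}

For $t \in \m$ let $E_t$ be the elliptic curve
$$
y^2 = x(x-1)(x-2-t)
$$
over $R$, and put $E = E_0$. An isomorphism $E_t \simeq E_{t'}$ which is the
identity modulo $\m$ exists only if $t = t'$, and then it is a translation.
Indeed, after a translation it preserves the origin and each 2-torsion
section, so it acts on $x$ by an affine map fixing $0$ and $1$. In particular
$E_t$ is a versal deformation of $E$.

Let $X = E^{2n}$ and let $\partial_i$ be the invariant vector field
$y\,\partial/\partial x$ on the $i$-th factor. The \textit{Moyal product} is
\begin{equation}
\label{moyal}
f * g = mult \circ \exp\Big(\frac{\hbar}{2} P\Big)(f \otimes g), \qquad
P = \sum_{i=1}^n (\partial_{2i-1} \otimes \partial_{2i}
- \partial_{2i} \otimes \partial_{2i-1}),
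\end{equation}
cf. \cite{BBP}. It has $\kappa = 0$. The same formula defines a quantization
of $X$ if some of the factors are replaced by curves $E_t$ with
$t \in \hbar\Lambda$. In either case the functions pulled back from a product
of odd-numbered factors form a commutative subalgebra.

\section{Curves in abelian varieties}

From now on we fix an affine scheme $Z$ of finite type over $\Q[t]$ and a
point $z \in Z(\C)$ with $t(z) = 0$. We write $\OZ$ for the completed local
ring of $Z_\C$ at $z$.

\subsection{A manifold with a map to $E_t$.}

\begin{prop}
\label{W}
There exist a connected projective manifold $W$ with $H^0(W, T_W) = 0$, a
smooth morphism $w: W \to E$ with $Rw_*\O_W = \O_E$, and a deformation
problem $\CC$ over $\C$ with smooth morphisms
$$
\Spf \OZ \longleftarrow \CC \longrightarrow \Def(W).
$$
For every object of $\CC$ over $R$ the morphism $w$ extends to
$W_R \to E_t$, where $t \in R$ is the image of $t \in \OZ$. There is an ample
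line bundle on $W$ which extends to all $W_R$.
\end{prop}
\textit{Proof.} Adjoin to the coordinates of $Z$ ten pairs of variables
$(\xi_s, \eta_s)$ subject to the equation of $E_t$, and extend $z$ by ten
distinct affine points of $E$. This changes $Z$ by smooth parameters. By
adding variables for partial sums and products, we can present $Z$ by
variables $x_a$, which include $t, \xi_s, \eta_s$ and the constants $x_0 = 0$,
$x_1 = 1$, and by relations of the form $x_c = x_a + x_b$ or $x_c = x_a x_b$.

We encode these relations by von Staudt's construction. Consider the points
$q_{ab} = (x_a, x_b)$ of $\PP^2$ and the three points at infinity
$q_h, q_v, q_d$ in the horizontal, vertical and diagonal directions. Consider
also the following lines, with the listed points declared to be incident to
them:
\begin{itemize}
\item a line through $q_h, q_v, q_d$, and a line through $q_d$ and all
$q_{aa}$;
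\item for each $a$, a line through $q_v$ and all $q_{ab}$, and a line through
$q_h$ and all $q_{ba}$;
\item for each relation $x_c = x_a + x_b$, a line through
$q_d, q_{0a}, q_{bc}$;
\item for each relation $x_c = x_a x_b$, a line through
$q_{00}, q_{1a}, q_{bc}$.
\end{itemize}
Denote these labelled points and lines, evaluated at $z$, by $p_i$ and $l_j$
with $j \geq 1$. Some of them may coincide. In a deformation which preserves
the declared incidences, a unique element of $PGL_3(R)$ moves
$q_{00}, q_{11}, q_h, q_v$ to their original positions. After that the first
two groups of lines force $q_{ab} = (x_a, x_b)$ for some $x_a \in R$, the
last two impose exactly the relations, and every line is determined by two
of its points. So these deformations are smooth over $\Spf \OZ$.

For $j \geq 1$ let $C_j = \PP^1 \times \PP^1$ and let
$\psi_j: C_j \to \PP^2$ be the first projection followed by a
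parameterization of $l_j$. Mark distinct points $s_{ij} \in C_j$ with
$\psi_j(s_{ij}) = p_i$, one for each label $i$ incident to $j$. Let
$\psi_0$ be the embedding of $C_0 = E$ as a cubic, with the ten points
$(\xi_s, \eta_s)$ marked by their labels. Identify all marked points with the
same label. We get a projective scheme whose tangent space at a glued point
is the direct sum of the tangent spaces of the branches. Embed it into some
$\PP^r$ by a high power of an ample bundle, and let
$\phi_j: C_j \to \PP^r$ be the resulting maps. If $I_j$ is the ideal of the
marked points of $C_j$, the Euler sequence gives
\begin{equation}
\label{interp}
H^1(C_j, I_j \otimes \phi_j^* T_{\PP^r}) = 0.
\end{equation}
The maps $\iota_j = (\psi_j, \phi_j)$ embed the $C_j$ into
$\Pi = \PP^2 \times \PP^r$. Their images meet only at the points
$P_i = \iota_j(s_{ij})$, and have no common tangent directions there.

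Let $Q$ be the blow-up of $\Pi$ at the $P_i$ and at enough further general
points to ensure $H^0(Q, T_Q) = 0$. The strict transforms of the
$\iota_j(C_j)$ are disjoint. Let $Q'$ be the blow-up of $Q$ along those with
$j \geq 1$, and let $W$ be the blow-up of $E \times Q'$ along the graph of
the map $E \to Q'$ induced by $\iota_0$. Then $w: W \to E$ is smooth with
rational fibers. The only vector fields on $E \times Q'$ are the translations
of $E$, which are not tangent to the graph. Hence $H^0(W, T_W) = 0$.

An object of $\CC$ over $R$ consists of an element $t \in \m$, deformations
of all the points blown up in $\Pi$, and deformations of the maps $\iota_j$
which pass through the deformed $P_i$ for all marked labels $i$. Here the
source of $\iota_0$ is $E_t$ and the other sources are constant. Repeating
the construction we get $W_R \to E_t$. The manifolds $\Pi$ and
$\PP^1 \times \PP^1$ are rigid, and a deformation of a graph is a graph.
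Moreover $\Def(E) \times \Def(Q') \to \Def(E \times Q')$ is smooth by Lemma
\ref{crit}, since $H^0(Q', T_{Q'}) = H^1(Q', \O_{Q'}) = 0$. Therefore
$\CC \to \Def(W)$ is smooth by Lemma \ref{blow}. An ample bundle on $W$ which
is made of pull backs from $E$ and $\Pi$ and of exceptional divisors extends
to every $W_R$.

It remains to compare $\CC$ with $Z$. By \eqref{interp}, forgetting the
$\PP^r$-components and the further points is a smooth morphism. What remains
is $t$ and deformations of $p_i, \psi_j, s_{ij}$ with $\psi_j(s_{ij}) = p_i$.
For $j \geq 1$ the map $\psi_j$ is still the first projection followed by a
parameterization of a line. The parameterization and the second coordinates
of the $s_{ij}$ are free parameters. So the data with $j \geq 1$ are smooth
over $\Spf \OZ$. Let $t' \in R$ be the resulting value of the coordinate $t$
on $Z$. Both $\psi_0(E_t)$ and $E_{t'}$ are cubics over $R$ through the ten
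points $(\xi_s, \eta_s)$. These cubics coincide, since modulo $\m$ only one
cubic passes through the ten points. By Section 2.3 the remaining data
therefore amount to the equation $t = t'$ and a translation of $E_t$. Thus
$\CC \to \Spf \OZ$ is smooth. $\square$

\bigskip
\noindent
\textbf{Remark.} If $A$ is an abelian variety, then
$\CC \to \Def(A \times W/A)$ is smooth as well. This follows from Lemma
\ref{crit}, since $H^0(W, T_W) = 0$ gives
$H^1(A \times W, T_W) = H^1(W, T_W)$.

\subsection{Hypersurface sections.}

Let $A$ be an abelian scheme over $\Lambda$ of relative dimension $g \geq 4$
and $f: V \to A_0$ a smooth morphism from a connected projective manifold.
Let $H$ be an ample bundle which extends to every deformation in
$\Def(V/A)$. By a \textit{general flag} we mean a chain
$$
V = V_0 \supset V_1 \supset \ldots \supset V_l = M, \qquad \dim M = 1,
$$
in which $V_{i+1}$ is a general divisor in the linear system $|d_i H|$ on
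$V_i$, with $d_i$ sufficiently large depending on $V_i$.

\begin{prop}
\label{flag}
For a general flag, $f$ embeds $M$ into $A_0$ as a smooth connected curve.
The forgetful morphisms from deformations of the flag over $A$ to
$\Def(V/A)$ and to $\Hilb(M)$ are smooth.
\end{prop}
\textit{Proof.} Let $\dim V = g + r$. The tangent directions killed by $df$
form a variety of dimension $g + 2r - 1$, and the pairs of distinct points
with the same image form a variety of dimension $g + 2r$. A direction or a
pair imposes two conditions on a very ample divisor, so each step lowers
these dimensions by at least two. Since $g \geq 4$, no direction is left on
the surface $V_{l-1}$ and no pair is left on $M$.

Consider one step $D = V_{i+1} \subset V_i$ and assume that $H$ extends to
all deformations of $V_i$ over $A$. Then any deformation of $\O(D)$ lifts by
Lemma \ref{twist}, and its sections lift since $H^1(\O(D)) = 0$. So
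forgetting $D$ is smooth. Next put
$\mathcal{T} = [T_{V_i} \to f^*T_{A_0}]$. The complex
$[T_{V_i}(-\log D) \to f^*T_{A_0}]$, which governs the pair, maps onto the
complex which governs $D$, with kernel $\mathcal{T}(-D)$. By Lemma \ref{crit}
forgetting $V_i$ is smooth if $\H^2(\mathcal{T}(-D)) = 0$. For
$\dim V_i \geq 3$ this holds by Serre vanishing and duality. For
$\dim V_i = 2$ the map $f$ is an immersion, so $\mathcal{T}$ is
quasi-isomorphic to a vector bundle in degree 1, and the same argument
applies. In particular $H$ extends to all deformations of $D$, and we can
continue. $\square$

\section{The case $\kappa = 0$.}

In this section we fix $c \geq 4$ and put
$$
S = E \times E, \qquad A = E^c, \qquad T = A \times E, \qquad
T_t = A \times E_t.
$$
For any deformation $V_R$ of a manifold $V$, we equip $S \times V_R$ with the
Moyal product along $S$, so that functions on $V_R$ are central. The
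projection to $V$ is denoted by $p$. On functions pulled back from
$E \times V_R$, for either factor $E$ of $S$, this product is the usual one.
Hence a line bundle on $E \times V_R$ pulls back to a module on
$S \times V_R$.

\subsection{A family of sheaves on $S$.}

Let $\O_S(a, b)$ be the exterior product of the bundles on $E$ given by $a$
and $b$ times the origin. Choose $m > 0$ so large that
\begin{equation}
\label{jets}
H^i(S, I_\xi \otimes \O_S(m,m)) = H^i(S, I_\xi \otimes \O_S(2m,2m)) = 0,
\qquad i > 0,
\end{equation}
for all subschemes $\xi \subset S$ of length at most $c + 2$. Let $\O_T(1)$
be the product polarization, which extends to $T_t$. Let $\Delta \subset T$
be the divisor where the first and the last coordinates are equal. Fix
$\rho = c + 4$ distinct bundles $\alpha_i \in Pic^0(A)$ and define on
$S \times T$
$$
N = \O_S(m, -m) \boxtimes \O_T(\Delta),
$$
$$
K_- = \bigoplus_{i=1}^\rho \O_S(0, -2m) \boxtimes \alpha_i(-d_-), \qquad
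K_+ = \bigoplus_{i=1}^\rho \O_S(2m, 0) \boxtimes \alpha_i(d_+).
$$
The summands of $K_\pm$ deform for all values of $\hbar$ and $t$, and there
are no $\Ext$ groups between distinct summands of $K_+$ or of $K_-$. Take
$d_-$ so large that each summand of $K_-^\vee \otimes N$ is very ample. Since
$\rho > \dim S \times T$, there is a surjection $K_- \to N$.

Consider the base $\C[[\hbar, v]]$ with $t = \hbar(1+v)$. Modulo $\hbar$ our
deformation of $S \times T$ is trivial, so we can view $N[[v]]$ as a module
killed by $\hbar$. Let $\mathcal{G}$ be the kernel of the surjection from the
deformation of $K_-$ onto this module. If $e_1, \ldots, e_\rho$ is a local
basis in which $e_2, \ldots, e_\rho$ map to zero, then $\mathcal{G}$ is free
on $\hbar e_1, e_2, \ldots, e_\rho$. Its reduction at the closed point is a
vector bundle $G$ of rank $\rho$ with an exact sequence
\begin{equation}
\label{four}
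0 \to N \to G \stackrel{\varphi}{\longrightarrow} K_- \to N \to 0.
\end{equation}

Put $\E = G^\vee \otimes K_+$ and denote by a subscript $\tau$ the
restriction to $S \times \{\tau\}$. The dual of \eqref{four} together with
\eqref{jets} gives $H^i(S, I_\xi \otimes \E_\tau) = 0$ for $i > 0$ and the
same $\xi$, including the empty one. Hence $p_*\E$ is a vector bundle and the
higher direct images of $\E$ vanish. Take $d_+$ so large that $p_*\E$, and
therefore $\E$, is globally generated and
\begin{equation}
\label{van}
\Ext^1(G, K_+) = 0, \qquad \Ext^2(K_+, G) = 0.
\end{equation}
This is possible by Serre vanishing and duality on $T$, as $\dim T > 2$.

\begin{lemma}
\label{general}
Let $\psi: G \to K_+$ be a general morphism and $F = \Coker \psi$.
\begin{enumerate}
\item Every $\psi_\tau$ is injective, so $F$ is flat over $T$.
\item Outside a closed subset of codimension at least $4$ in $S \times T$,
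the divisor $\det \psi = 0$ is smooth and $F$ is a line bundle on it.
\item The sheaf $F_\tau$ is simple for $\tau$ outside a closed subset of
codimension at least $3$ in $T$.
\end{enumerate}
\end{lemma}
\textit{Proof.} The second assertion is Bertini's theorem for degeneracy
loci. For the other two it suffices to estimate the codimension of the bad
locus in each space $\Gamma = H^0(S, \E_\tau)$, since $p_*\E$ is globally
generated. Vanishing of the determinant at $c+2$ given points of $S$ has
codimension $c + 2 > \dim T$ in $\Gamma$, and this proves the first
assertion.

Now let $\psi_\tau \in \Gamma$ be injective. Its determinant defines a curve
$C$ in the ample class $\O_S(2m\rho, 2m\rho)$. If the corank of $\psi_\tau$
is at most one everywhere, the cokernel is a line bundle on $C$, and it is
simple because $H^0(C, \O_C) = \C$. The remaining $\psi_\tau$ come from
triples $(x, U, \psi_\tau)$, where $x \in S$ and $U$ is a 2-plane in the
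kernel of $\psi_\tau(x)$. The triples form a variety of dimension
$\dim \Gamma - 2$, so it is enough to prove simplicity for general
$\psi_\tau$ with fixed $(x, U)$. These morphisms generate $\E_\tau$ away from
$x$ and have arbitrary first derivatives at $x$. Hence $C$ has a node at $x$
and is smooth elsewhere. If the connected curve $C$ were reducible, we would
have $C = C_1 + C_2$ with $C_1 \cdot C_2 = 1$. But
$C_1 \cdot C_2 = C_1 \cdot C - C_1^2$ is even. So the cokernel is a torsion
free sheaf of rank one on an integral curve, and it is simple. $\square$

\subsection{The obstruction in $H^2(\O)$.}

Let $W$ be as in Proposition \ref{W} and put $V = A \times W$. An object of
$\CC$ over $R$ gives an element $t \in \m$ and a morphism $V_R \to T_t$. We
pull back $N, K_\pm, G, F$ to $S \times V$ without changing notation. Since
$Rw_*\O_W = \O_E$, this does not change the $\Ext$ groups between them.

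\begin{prop}
\label{tie}
The sheaf $F$ deforms to $S \times V_R$ if and only if
$t \in \hbar(1 + \m)$.
\end{prop}
The proof rests on the fact that the class of \eqref{four} is the obstruction
to deforming $N$ in the direction $t = \hbar$. For commutative families this
fact appears in \cite{HT}.

\bigskip
\noindent
\textit{Proof.} If $t \in \hbar(1+\m)$, then $\mathcal{G}$ specializes to a
deformation of $G$. The morphism $\psi$ lifts by \eqref{van}, and the
cokernel of the lift is a deformation of $F$.

For the converse we first compute the obstruction for $N$. Let
$I \subset \m$ be an ideal containing $\hbar$ and $t$. Over $R/I$ the bundle
$N$ has a constant deformation, pulled back from $S \times T$. The
obstruction to lifting it to $R/\m I$ is
\begin{equation}
\label{obs}
\beta \otimes \hbar + \varepsilon \otimes t \ \in \
H^2(S \times V, \O) \otimes I/\m I,
\end{equation}
and by Lemma \ref{twist} every other deformation of $N$ over $R/I$ has the
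same obstruction. The class $\beta \in H^2(S, \O_S)$ is given by the cocycle
$\frac12 P(d\log g_{ij}, d\log g_{jk})$, where $g_{ij}$ are transition
functions of $\O_S(m,-m)$. It is nonzero since this bundle has nonzero
self-intersection. The class $\varepsilon \in H^2(T, \O_T)$ is the
contraction of $c_1(\Delta)$ with the Kodaira-Spencer class of $E_t$. It is
nonzero since $c_1(\Delta)$ has a nonzero component in
$H^{0,1}(A) \otimes H^{1,0}(E)$. Thus $\beta$ and $\varepsilon$ are linearly
independent. Taking $I = (\hbar, t)$ and using Nakayama's lemma, we see that
$N$ can deform over a ring only if $\hbar = t = 0$ in that ring.

\medskip
Now let $F_R$ be a deformation of $F$. We lift the surjection $K_+ \to F$ by
induction on the length of $R$. At each step the deformation of $K_+$ lifts
by Lemma \ref{twist}. The map $\Ext^1(K_+, K_+) \to \Ext^1(K_+, F)$ is onto
by \eqref{van}, so for a suitable choice of this lift the morphism lifts too.
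Its kernel is a deformation $G_R$ of $G$.

In the same way we lift $\varphi$ to a morphism $\varphi_R$ from $G_R$ to
some deformation $K_R$ of $K_-$. Indeed, let $U$ be the image of $\varphi$.
The summands of $N^\vee \otimes K_-$ are anti-ample on $S \times T$, so
$\Ext^1(N, K_-) = \Ext^2(N, K_-) = 0$. Therefore both maps
$$
\Ext^1(K_-, K_-) \to \Ext^1(U, K_-) \to \Ext^1(G, K_-)
$$
are onto.

In suitable local bases $\varphi_R$ is the diagonal matrix
$(a, 1, \ldots, 1)$, where $a$ vanishes modulo $\m$. Let $I \subset \m$ be
the smallest ideal modulo which all these local sections $a$ vanish. It
exists since our sheaf of algebras is locally isomorphic to $\O \otimes R$ as
a sheaf of $R$-modules. Modulo $I$ the cokernel of $\varphi_R$ is a
deformation of $N$, hence $\hbar, t \in I$. If $I = 0$ we are done, so assume
that $I \neq 0$.

We work modulo $\m I$ and put $\bar I = I/\m I$. The connecting map of the
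snake lemma, from the kernel of $\varphi_R$ modulo $I$ to $N \otimes \bar I$,
factors through an $\O$-linear map $N \to N \otimes \bar I$. Locally this map
is given by $a$. Since $N$ is simple, $a$ is a constant element of $\bar I$,
and by minimality of $I$ it spans $\bar I$.

On the sets of an open covering choose free direct summands
$U_i \subset G_R$ which reduce to complements of $N$ in $G$. Modulo $\m$ the
summands $U_i$ and $U_j$ differ by a section $\sigma_{ij}$ of
$\mathcal{H}om(U, N)$, and these sections represent the class
$\sigma \in \Ext^1(U, N)$ of the extension $G$. The images $\varphi_R(U_i)$
are direct summands of $K_R$ which agree modulo $I$, and they differ by
$\sigma_{ij} \otimes a$. So $\sigma \otimes a$ is the obstruction to lifting
the cokernel from $R/I$ to $R/\m I$ as a quotient of $K_R$. The obstruction
to lifting it as a module is the image of $\sigma \otimes a$ under the
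connecting map $\Ext^1(U, N) \to \Ext^2(N, N)$. This image is $e \otimes a$,
where $e \in H^2(\O)$ is the class of \eqref{four}, up to a universal sign.
Comparing with \eqref{obs} we get
$$
e \otimes a = \beta \otimes \hbar + \varepsilon \otimes t.
$$
This formula applies in particular to the deformation given by $\mathcal{G}$
over $\C[\hbar]/\hbar^2$, for which $t = a = \hbar$. Hence
$e = \beta + \varepsilon$. Returning to the general case, we conclude that
$\hbar = a = t$ in $\bar I$. By Nakayama's lemma $I = (\hbar)$, and then
$t - \hbar \in \m\hbar$. $\square$

\subsection{Restriction to a curve.}

Take a general flag in $V = A \times W$ over $A$, and denote by $F_{V_i}$ the
restriction of $F$ to $S \times V_i$. By Lemma \ref{general} and Bertini's
theorem, the sheaves $F_\tau$ are simple at all points of the surface
$V_{l-1}$, and $F_M$ is a line bundle on a smooth surface
$\Sigma \subset S \times M$. For the last assertion note that the subset in
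part 2 of the lemma projects to a subset of codimension at least two in $T$,
which $M$ avoids. The surface $\Sigma$ is connected since its fibers over $M$
are ample curves.

\begin{lemma}
\label{restrict}
Fix a deformation of the flag over $R$, lying over an object of $\CC$. If
$F_M$ deforms to $S \times M_R$, then $F$ deforms to $S \times V_R$.
\end{lemma}
\textit{Proof.} Consider one step $D = V_{i+1} \subset V_i$. We show by
induction on the length of the ring that every deformation of $F_D$, after a
twist by a local system on $D$, is the restriction of a deformation of
$F_{V_i}$. Put $\R = Rp_* R\mathcal{H}om(F_{V_i}, F_{V_i})$. This perfect
complex on $V_i$ computes $\Ext^\bullet(F_{V_i}, F_{V_i})$, its derived
restriction $\R_D$ computes $\Ext^\bullet(F_D, F_D)$, and its derived fibers
compute $\Ext^\bullet(F_\tau, F_\tau)$. In particular it is locally a complex
of vector bundles in degrees $0, 1, 2$. If $\dim V_i \geq 3$, then
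$\H^2(\R(-D)) = 0$ for $D$ of large degree, and Lemma \ref{crit} applies.

Let $\dim V_i = 2$. By simplicity and Serre duality on $S$ the dimensions of
the groups $\Ext^j(F_\tau, F_\tau)$ are constant. So the cone $\R'$ of
$\O_{V_i} \to \R$ has locally free cohomology sheaves in degrees 1 and 2
only. For $D$ of large degree $\H^j(\R'(-D)) = 0$ when $j \leq 2$, and
therefore
\begin{equation}
\label{lef}
\H^1(\R') \simeq \H^1(\R'_D), \qquad
\H^2(\R') \hookrightarrow \H^2(\R'_D).
\end{equation}

Put $K = \O_S(0, -3m)$ and $\Phi = p_*\mathcal{H}om(K, F_{V_i})$. It follows
from \eqref{four} that $H^2(S, K^\vee \otimes G_\tau) = 0$, and hence
$H^1(S, K^\vee \otimes F_\tau) = 0$. Thus $\Phi$ is a vector bundle. Since
$[F] = [K_+] - [K_-]$ in $K$-theory, its rank is $r = 6m^2\rho > 0$ and its
determinant is a product of powers of $\O_T(1)$ and the $\alpha_i$. So every
deformation of $\det\Phi$ lifts, by Lemma \ref{twist}. The composition
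$\O_{V_i} \to \R \to \mathcal{E}nd(\Phi) \to \O_{V_i}$, in which the last map
is the trace, is multiplication by $r$. Therefore $\R \simeq \O \oplus \R'$.

Suppose that we are given a deformation of $F_{V_i}$ whose restriction to $D$
lifts along a small extension. By \eqref{lef} its obstruction has the form
$\gamma \cdot Id$ with $\gamma \in H^2(V_i, \O) \otimes J$. This means that
it lifts to a module twisted by $\gamma$. As $K$ deforms, we can apply
$p_*\mathcal{H}om(K, \cdot)$ to this lift and take the determinant. We get a
lift, twisted by $r\gamma$, of a deformation of $\det \Phi$. An untwisted
lift exists as well, so $r\gamma = 0$ and the obstruction vanishes. Finally,
by \eqref{lef} the space $\H^1(\R_D)$ is spanned by the images of $\H^1(\R)$
and $H^1(D, \O_D)$. Hence we can adjust the lift on $V_i$ and the local
system on $D$ so as to obtain the prescribed lift on $D$. $\square$

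\subsection{Line bundles on coisotropic subvarieties.}

\begin{theorem}
\label{main}
Let $X = E^{2n}$ with the Moyal product \eqref{moyal} and let
$4 \leq c < n$. Let $Z$ be an affine scheme of finite type over $\Q[t]$ and
$z \in Z(\C)$ a point with $t(z) = 0$. Then there exist a smooth connected
coisotropic subvariety $Y \subset X$ of codimension $c$ and a line bundle $L$
on $Y$, such that for every $R$ the following conditions are equivalent:
\begin{enumerate}
\item $L$ admits a deformation over $R$;
\item there is a local homomorphism of $\C$-algebras $\OZ \to R$ which sends
$t$ to an element of $\hbar(1 + \m)$.
\end{enumerate}
The class of $L$ in $K_0(X)$ is a difference of classes of two sheaves which
admit quantizations.
\end{theorem}
\textit{Proof.} Let $S$ be the product of the first two factors of $X$, let
$A$ be the product of the factors numbered $3, 5, \ldots, 2c+1$, and let
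$q: X \to S \times A$ be the projection. By Proposition \ref{flag} the curve
$M$ is embedded in $A$, so $\Sigma \subset S \times A$. Put
$$
Y = q^{-1}(\Sigma), \qquad L = q^*F_M.
$$
The conormal space of $Y$ at any point is spanned by $c-1$ covectors pulled
back from $A$ and one pulled back from $S \times A$. The bivector $P$
vanishes on this space, so $Y$ is coisotropic. By Lemma \ref{pull}, $L$
deforms over $R$ if and only if $F_M$ deforms over $R$ as a sheaf on
$S \times A$.

Assume the second condition. By Propositions \ref{W} and \ref{flag} the
homomorphism lifts to an object of $\CC$ and then to a deformation of the
flag. By Proposition \ref{tie} the sheaf $F$ deforms to $S \times V_R$. This
deformation is flat over $V_R$, and its restriction to $S \times M_R$ is a
deformation of $F_M$.

Conversely, let $F_M$ deform on $S \times A$. We claim that the annihilator
of the deformation in $\O_A \otimes R$ defines a flat deformation $M_R$ of
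$M$. Suppose that this holds over $R$ and consider a lift to $R'$. Locally on
$A$, lift the $c-1$ equations of $M_R$ arbitrarily. The lifted equations act
by sections of $p_*\mathcal{E}nd(F_M) \otimes J = \O_M \otimes J$. After
subtracting representatives of these sections they act by zero, and they
define a flat lift of $M_R$. The structure sheaf of this lift acts
faithfully, by flatness and because $\O_M$ does. So the local lifts are
defined by the annihilator, and the claim follows.

By Propositions \ref{W} and \ref{flag} the curve $M_R$ comes from a
deformation of the flag over an object of $\CC$. This object gives a
homomorphism $\OZ \to R$. By Lemma \ref{restrict} and Proposition \ref{tie}
it sends $t$ into $\hbar(1 + \m)$.

Finally, $[F_M]$ is the difference of the classes of the restrictions of
$K_+$ and $K_-$ to $S \times M$. Both restrictions admit quantizations in
which $M$ stays constant. $\square$

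\begin{corr}
\label{family}
Let $X$ and $c$ be as in the theorem. For every $k \geq 1$ there is a
holomorphic family $(Y_x, L_x)$ of smooth coisotropic subvarieties of
codimension $c$ with line bundles, parameterized by a disc, such that $L_0$
admits a quantization, while for $x \neq 0$ the bundle $L_x$ deforms modulo
$\hbar^k$ but not modulo $\hbar^{k+1}$.
\end{corr}
\textit{Proof.} Let $Z$ be the plane curve $t^k x = 0$ and apply the
construction at the origin. When $z$ moves along the line $t = 0$, the points
and lines in the proof of Proposition \ref{W} move in a family. The maps
$\phi_j$ move with them by \eqref{interp}, and so do the members $D$ of the
flag, since $H^1(\O(D)) = 0$. The sheaf $F$ on $S \times T$ is kept fixed.
All the general position and vanishing conditions that we imposed are open.
So for small $x$ we obtain a family $(Y_x, L_x)$ which satisfies the theorem
at $z = (0, x)$.

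For $x \neq 0$ the equation of $Z$ is $t^k = 0$, hence $L_x$ deforms over
$\Lambda/\hbar^j$ exactly when $j \leq k$. For $x = 0$ we have the solution
$t = \hbar$, $x = 0$ over $\Lambda$. All the lifts used in the proof of the
theorem can be chosen compatibly for increasing $j$, and this gives a
quantization of $L_0$. $\square$

\bigskip
\noindent
\textbf{Remark.} The triples $(X, Y_x, L_x)$ are all diffeomorphic, and the
cohomology of $X$ restricts to all $Y_x$ in the same way. So every condition
on characteristic classes in $H^\bullet(Y, \C)$ which is necessary for
quantization holds for all $L_x$.

\section{The case $\kappa \neq 0$.}

In this section we replace the first factor of $X = E^{2n}$ by $E_\hbar$ and
define $\A$ by \eqref{moyal}. We regard $\OZ$ as a $\Lambda$-algebra via
$\hbar \mapsto t$.

\begin{theorem}
\label{exact}
Let $n \geq 4$ and $2 \leq c < n$. For every $(Z, z)$ there is a smooth
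connected coisotropic subvariety $Y \subset X$ of codimension $c$ such that
$\Def(\O_Y) \sim \Spf \OZ$ over $\Lambda$.
\end{theorem}
For $c = 2$ we need a lemma. Let $A$ be a polarized abelian scheme over
$\Lambda$ of relative dimension $g \geq 3$ and $F$ a coherent sheaf on $A_0$.
Choose $d$ so large that for all $\alpha \in Pic^0(A_0)$ the sheaf
$F(d) \otimes \alpha$ is globally generated and has no higher cohomology. Let
$K = \bigoplus \alpha_i(-d)$ with distinct $\alpha_i \in Pic^0(A_0)$. If
there are enough summands, then $K$ admits a surjection onto $F$.

\begin{lemma}
\label{syz}
Let $K \to F$ be surjective with kernel $G$, or injective with cokernel $G$.
Then $\Def(F) \sim \Def(G)$.
\end{lemma}
\textit{Proof.} Consider deformations of the short exact sequence. The
deformations of $K$ always lift, by Lemma \ref{twist}. Since
$\Ext^1(K, F) = 0$, the morphism to $\Def(F)$ is smooth. By Serre duality and
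$g \geq 3$ we also have $\Ext^2(F, K) = 0$. Hence $\Ext^1(K,K)$ maps onto
$\Ext^1(G, K)$ in the first case and onto $\Ext^2(G,K)$ in the second. These
groups contain the obstruction to lifting the morphism $G \to K$ and the
extension class, respectively. So for any lift of $G$ the obstruction
vanishes for a suitable lift of $K$, and the morphism to $\Def(G)$ is smooth.
$\square$

\bigskip
\noindent
\textit{Proof of the theorem.} Let $g = \max(c+1, 4)$ and let
$A = E_\hbar \times E^{g-1}$ be the product of the first $g$ odd-numbered
factors. If $M \subset A_0$ is smooth and connected, its preimage $Y$ in $X$
is coisotropic, and $\Def(\O_Y) \sim \Def(\O_M)$ by Lemma \ref{pull}. A
deformation of $\O_M$ is a line bundle on a flat deformation of $M$, so
$\Def(\O_M) \sim \Hilb(M)$ by Lemma \ref{twist}. It remains to find $M$ of
codimension $c$ with $\Hilb(M) \sim \Spf \OZ$.

Take $V = W \times E^{g-1} \to A_0$. By the remark in Section 3.1 the
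morphism $\CC \to \Def(V/E^{g-1})$ is smooth. For an object of $\CC$, any
deformation $V_R \to E_\hbar$ of the projection to $E$ factors through $E_t$,
because the direct image of $\O_{V_R}$ on $E_t$ is $\O_{E_t}$. By Section 2.3
such a deformation exists if and only if $t = \hbar$, and then it is unique
up to a translation. Therefore $\Def(V/A) \sim \Spf \OZ$ over $\Lambda$.
Proposition \ref{flag} now gives a curve $M$ with the required Hilbert
scheme, and this settles the case $c \geq 3$.

Let $c = 2$, so that $g = 4$. Starting from $\O_M$ and applying the
surjective case of Lemma \ref{syz} three times, we reach a vector bundle of
some rank $r \geq 2$. Map to it, by a general morphism, a bundle $K$ of rank
$r-1$ with $d$ large. The degeneracy locus is a surface $M'$. It is smooth by
Bertini's theorem, since the next degeneracy locus has codimension 6. It is
connected by the theorem of Fulton and Lazarsfeld \cite{FL} on degeneracy
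loci of positive expected dimension for an ample bundle of homomorphisms. The
cokernel is $I_{M'} \otimes H$, where the line bundle $H$ extends to $A$. A
flat deformation of such a sheaf is the ideal of a flat deformation of $M'$
tensored with a deformation of $H$, see \cite[Lemma 6.13]{Ko}. By Lemmas
\ref{twist} and \ref{syz} we get
$\Hilb(M') \sim \Def(I_{M'} \otimes H) \sim \Def(\O_M)$. $\square$

\bigskip
\noindent
We do not prove Murphy's law for hypersurfaces. However, obstructions of any
order, invisible to the Chern character, occur for them too.

\begin{prop}
\label{hyper}
For $n \geq 3$ and $k \geq 1$ there exist a quantization of $E^{2n}$ and a
line bundle $L$ on a smooth hypersurface such that
$\Def(L) \sim \Spf(\Lambda/\hbar^k)$, while $ch(L)$ is an integral linear
combination of Chern characters of sheaves which admit quantizations.
\end{prop}
\textit{Proof.} Replace the first and the third factors by $E_\hbar$ and
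$E_{\hbar + \hbar^k}$, and let $A$ be the product of the first three
odd-numbered factors. Consider the disjoint curves
$C_\pm = \{(x, \pm x, e_\pm)\} \subset A_0$, where $e_+ \neq e_-$. A
deformation of $C_\pm$ amounts to an isomorphism
$E_\hbar \simeq E_{\hbar + \hbar^k}$ and a deformation of the point $e_\pm$.
So by Section 2.3 the deformations of $F = \O_{C_+} \oplus \O_{C_-}$ are
smooth over $\Lambda/\hbar^k$. On the other hand, $ch(F)$ is twice the sum of
the classes of the first two factors of $A_0$, and these curves deform over
$\Lambda$.

Use Lemma \ref{syz} to replace $F$ by a vector bundle, and then by the
cokernel of a general morphism from a bundle $K$ of the same rank. Since
$\dim A_0 = 3$, the cokernel is a line bundle on a smooth ample surface. The
bundles $K$ used along the way all deform over $\Lambda$. By Lemma \ref{pull}
we can take for $L$ the pull back of the cokernel to $E^{2n}$. $\square$

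\end{document}
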